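\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{sl}_2}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
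\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Versality of tunnelling potentials]{Versality of tunnelling potentials and multiplicities of magic angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magic angle of the chiral model of twisted bilayer graphene is a value of the coupling at which there are flat bands at zero energy; its multiplicity is half their number. We prove that for a generic tunnelling potential with all the symmetries of the Bistritzer--MacDonald potential, every magic angle, real or complex, is semisimple and has multiplicity one or two. Becker, Humbert and Zworski had proved this bound in a larger class of potentials, in which two of the symmetries are dropped. We also determine when finitely many multiplicities can be prescribed, and show that the potentials realizing them form a manifold of explicit codimension. In particular, every positive integer prime to $3$ is the multiplicity of a real magic angle of some trigonometric polynomial potential. These results rest on a versality theorem that holds at every potential.
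\end{abstract}

\maketitle

\section{Introduction}

Two sheets of graphene with a small relative twist are described by the Hamiltonian of Bistritzer and MacDonald \cite{BM}. In the chiral limit of Tarnopolsky, Kruchkov and Vishwanath \cite{TKV}, this Hamiltonian has exactly flat bands at a discrete set of \emph{magic angles}. The phenomenon has a geometric description. The Hamiltonian is assembled from a Cauchy--Riemann operator, so a tunnelling potential and a coupling constant determine a rank two holomorphic bundle on an elliptic curve. The coupling is magic when this bundle is unstable, and the number of flat bands is twice the degree of the destabilizing subbundle. How many flat bands to expect therefore depends on how freely the bundle moves with the potential.

We show that it moves as freely as its symmetries permit, \emph{at every potential, and at any finite number of magic angles at once}. As a consequence, a generic potential with the physical symmetries has only simple and double magic angles. This is the case left open by the genericity theorem of Becker, Humbert and Zworski \cite[Theorem 4]{BHZdeg}. We also find all higher multiplicities that occur, and the number of conditions that each imposes.

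\subsection{The versality theorem}

We use the coordinates of \cite[\S 2.1]{Zw}. Let $\omega = e^{2\pi i/3}$, $\Lambda = \ZZ + \omega \ZZ$ and $K = 4\pi/3$. The character $\chi(\gamma) = e^{iK \re \gamma}$ of $\Lambda$ has order $3$ and satisfies $\chi(\omega\gamma) = \chi(\gamma)$. A \emph{potential} is a smooth function $U: \CC \to \CC$ such that
\begin{equation}
\label{eq:potential}
U(z+\gamma) = \chi(\gamma) U(z) \ \ (\gamma \in \Lambda), \qquad U(\omega z) = \omega U(z), \qquad \overline{U(\bar z)} = -U(-z).
\end{equation}
Potentials form a real vector space $\cU$. Its subspace $\cT$ of trigonometric polynomials contains the Bistritzer--MacDonald potential $U_{\mathrm{BM}}(z) = -iK\sum_{\ell=0}^2 \omega^\ell e^{iK \re(\bar\omega^\ell z)}$. Put
$$
V_U(z) = \begin{pmatrix} 0 & U(z) \\ U(-z) & 0 \end{pmatrix}, \qquad
J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \qquad
\sigma = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix},
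$$
and $\rho(\gamma) = \diag(\chi(\gamma), \chi(\gamma)^{-1})$. Write $D_0 = -2i\partial_{\bar z}$, and $D_B = D_0 + B$ for a matrix function $B$. These operators act on functions $u: \CC \to \CC^2$ with
\begin{equation}
\label{eq:periodic}
\rho(\gamma) u(z+\gamma) = u(z) \quad \mbox{for all } \gamma \in \Lambda.
\end{equation}
The chiral Hamiltonian at coupling $\alpha \in \CC$ is $\left(\begin{smallmatrix} 0 & D^\ast \\ D & 0 \end{smallmatrix}\right)$ with $D = D_{\alpha V_U}$. It has $2m_U(\alpha)$ flat bands at zero energy, where
$$m_U(\alpha) = \min_{k \in \CC} \dim \ker (D_{\alpha V_U} + k).$$
If $m_U(\alpha) > 0$, we call $\alpha$ a \emph{magic angle} of \emph{multiplicity} $m_U(\alpha)$; the physical twist angle is proportional to $1/\alpha$. The numbers $\pm \alpha, \pm \bar\alpha$ have the same multiplicity, and we call them \emph{equivalent}.

For $j \in \ZZ/6\ZZ$, let $\cX_j$ be the space of smooth functions $X: \CC \to \fg(\CC)$ such that
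\begin{equation}
\label{eq:weights}
\begin{gathered}
X(z+\gamma) = \rho(\gamma)^{-1} X(z) \rho(\gamma), \\
X(\omega z) = \omega^j X(z), \qquad X(-z) = (-1)^j J X(z) J^{-1}.
\end{gathered}
\end{equation}
Each $\cX_j$ has an antilinear involution $(\iota X)(z) = \sigma \overline{X(-\bar z)} \sigma$, which commutes with $D_0$. The matrices $V_U$ for $U \in \cU$ are exactly the off-diagonal elements of $\cX_1$ fixed by $\iota$. For $B \in \cX_1$, the operator $P_B X = D_0 X + [B,X]$ maps $\cX_j$ to $\cX_{j+1}$. The quotient
$$M_B = \cX_1 / P_B \cX_0$$
is the space of symmetric first-order deformations of $D_B$ modulo gauge transformations.

Now fix $U \in \cU$, and write $M_\alpha = M_{\alpha V_U}$. Varying the potential defines a map
$$\delta_\alpha: \cU \to M_\alpha, \qquad W \mapsto [\alpha V_W].$$
If $\alpha$ is real, then $\iota$ acts on $M_\alpha$, and $\delta_\alpha$ takes values in the fixed subspace, which we denote by $M^\circ_\alpha$. If $\alpha$ is not real, let $M^\circ_\alpha$ be $M_\alpha$ regarded as a real vector space.

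\begin{thm}
\label{thm:versality}
Let $U$ be any potential, and let $\alpha_1, \dots, \alpha_n$ be pairwise inequivalent magic angles of $U$. Then the family of potentials is versal at $U$, in the sense that
$$(\delta_{\alpha_1}, \dots, \delta_{\alpha_n}):\ \cT \to M^\circ_{\alpha_1} \oplus \dots \oplus M^\circ_{\alpha_n}$$
is surjective.
\end{thm}

\subsection{The coupled Petri map}

The dual of $M_B$ is $T_B = \ker(P_B: \cX_{-1} \to \cX_0)$; see Lemma \ref{lem:index}. Write $T_\alpha = T_{\alpha V_U}$, and denote the off-diagonal part of a matrix $\phi$ by $\phi^\off$.

\begin{defn}
For a finite set $A \subset \CC$, the \emph{coupled Petri map} of $U$ on $A$ is
$$\mu_A:\ \bigoplus_{\alpha \in A} T_\alpha \to \cX_{-1}, \qquad (\phi_\alpha) \mapsto \sum_{\alpha \in A} \alpha\, \phi_\alpha^\off.$$
\end{defn}

Theorem \ref{thm:versality} will follow by duality from

\begin{thm}
\label{thm:petri}
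For every potential $U$ and every finite set $A \subset \CC$ disjoint from $-A$, the map $\mu_A$ is injective.
\end{thm}

Sets with more than one element are needed even to study a single magic angle. The last condition in \eqref{eq:potential} is only real-linear, so a nonreal $\alpha$ must be treated together with $\bar\alpha$.

\subsection{Multiplicity loci}

Given $\alpha_\bullet = (\alpha_1, \dots, \alpha_n) \in \CC^n$ and positive integers $m_\bullet = (m_1, \dots, m_n)$, define the \emph{multiplicity locus}
$$Z(\alpha_\bullet, m_\bullet) = \{ U \in \cU:\ m_U(\alpha_j) = m_j \mbox{ for all } j \}.$$
Let $e(\alpha) = 1$ if $\alpha$ is real, and $e(\alpha) = 2$ otherwise.

\begin{thm}
\label{thm:loci}
Let $\alpha_1, \dots, \alpha_n$ be pairwise inequivalent. Then $Z(\alpha_\bullet, m_\bullet)$ is nonempty if and only if no $\alpha_j$ lies in $i\RR$ and no $m_j$ is divisible by $3$. In that case it is a real-analytic submanifold of $\cU$ of codimension
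$$\sum_{j=1}^n e(\alpha_j) \left\lceil \frac{m_j}{3} \right\rceil,$$
and its trigonometric polynomials are dense in it.
\end{thm}

Let $\Lambda^\ast = \{ k: \re(k\bar\gamma) \in 2\pi\ZZ \mbox{ for all } \gamma \in \Lambda \}$, and let $\cK = \{K,-K\} + \Lambda^\ast$ be the set of Dirac points. For $k \notin \cK$, a nonzero $\alpha$ is magic exactly when $-1/\alpha$ is an eigenvalue of the compact operator $(D_0+k)^{-1} V_U$ \cite{BEWZ}. Call $\alpha$ \emph{semisimple} if this eigenvalue is semisimple for every $k \notin \cK$. In that case $\beta \mapsto (D_{\beta V_U} + k)^{-1}$ has a simple pole at $\alpha$, so at such $k$ all the flat bands leave zero energy at a rate comparable to $|\beta - \alpha|$.

The word ``generic'' may be understood in many function spaces, and in the sense of either category or measure.

\begin{defn}
\label{defn:negligible}
An \emph{admissible space} is a separable real Fr\'echet space $\cF$ with $\cT \subseteq \cF \subseteq \cU$, whose inclusion into $\cU$ is continuous for the $C^\infty$ topology. A closed set $Y \subseteq \cF$ is \emph{thin} if there is a nonzero finite-dimensional subspace $\cW \subset \cT$, every translate of which meets $Y$ in a set of Lebesgue measure zero. A subset of a countable union of thin sets is \emph{negligible}.
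\end{defn}

The space $\cU$ is admissible, and so is the Hilbert space of real-analytic potentials whose Fourier coefficients are square-summable against a fixed exponential weight. Negligible sets are meagre, and they are shy in the sense of \cite{HSY}.

\begin{thm}
\label{thm:generic}
Let $\cF$ be an admissible space.
\begin{enumerate}
\item For all $U \in \cF$ outside a negligible set, every magic angle of $U$ is semisimple and has multiplicity $1$ or $2$.
\item Fix $U_1, \dots, U_d \in \cF$. For all $U \in \cF$ outside a negligible set, the following holds for every potential $U + t_1U_1 + \dots + t_dU_d$ with $t \in \RR^d$. Its real magic angles have multiplicity at most $3d+2$, and its other magic angles have multiplicity at most $3\lfloor d/2 \rfloor + 2$.
\end{enumerate}
\end{thm}

Multiplicity $2$ cannot be excluded from part (1); see Remark \ref{rem:double}. The theorem does not determine the multiplicities of any one potential, such as $U_{\mathrm{BM}}$.

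\subsection{Related work on multiplicities of magic angles}

The mathematical study of the chiral model began with Becker, Embree, Wittsten and Zworski \cite{BEWZ} and Watson and Luskin \cite{WL}. It is surveyed in \cite{Zw}, where \S 7 concerns multiplicities. For $U_{\mathrm{BM}}$, Becker, Humbert and Zworski proved that the first real magic angle is simple \cite{BHZint} and that infinitely many magic angles are not \cite[Theorem 3]{BHZdeg}.

The closest predecessor of Theorem \ref{thm:generic} is \cite[Theorem 4]{BHZdeg}. There the entries $U(z), U(-z)$ of $V_U$ are replaced by two independent functions $U_+, U_-$, the last condition in \eqref{eq:potential} is dropped, and multiplicities are shown to be at most $2$ for a residual set of pairs. An analogous statement for three layers is in \cite[\S 7]{BHWY}. The physical potentials have infinite codimension among such pairs, so that theorem carries no information about them.

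Iugov and Nekrasov \cite{IN} identified multiplicities with strata of the Atiyah--Bott decomposition \cite{AB}. They showed that a multiplicity is never divisible by $3$ (see also \cite[Theorem 2]{BHZdeg}), and they computed codimensions of strata in the space of all connections invariant under a finite group of rotations \cite[\S 5.1]{IN}. Proposition \ref{prop:dimension} is a form of their count, for which we give a short proof. What Theorem \ref{thm:loci} adds is that the potentials \eqref{eq:potential} realize each of the remaining multiplicities, and are transverse to the strata at all couplings simultaneously.

The device of proving versality through the injectivity of one map that combines several Petri maps, and the name of that map, come from Pflueger's work on twice-marked curves \cite{Pf}. Petri conditions for equivariant elliptic operators are developed in \cite{We, DW}. No result of these three papers is needed here.

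\subsection{Conventions}

A potential is periodic for $3\Lambda$, and Fourier series and Sobolev norms refer to the torus $\CC/3\Lambda$. Truncating a Fourier series to a disc about the origin preserves \eqref{eq:potential}, so $\cT$ is dense in $\cU$. We write $\cU_\CC = \cU \oplus i\,\cU$ and $\cT_\CC = \cT \oplus i\cT$. The map $W \mapsto V_W$ identifies $\cU_\CC$ with the off-diagonal part of $\cX_1$.

A subset $Z \subseteq \cU$ is a \emph{real-analytic submanifold of codimension $c$} if near each of its points it is the set of smooth zeros of a real-analytic submersion to $\RR^c$, defined on an open subset of the $H^2$ completion of $\cU$. Vector bundles are holomorphic bundles on $\CC/\Lambda$.

\subsection{Outline of the paper}

Section \ref{sec:bundles} translates multiplicities into the language of vector bundles, and Section \ref{sec:deformations} describes the deformations of an unstable bundle. Theorems \ref{thm:versality} and \ref{thm:petri} are proved in Section \ref{sec:proofs}. Section \ref{sec:annuli} constructs potentials with given multiplicities. Section \ref{sec:loci} combines these ingredients to prove Theorems \ref{thm:loci} and \ref{thm:generic}.

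\section{Flat bands and unstable bundles}
\label{sec:bundles}

This section sets up a dictionary that is largely known \cite{TKV, BEWZ, IN}. We include proofs because we need it for all $B \in \cX_1$.

\begin{sit}
\label{sit:bundle}
Let $B \in \cX_1$. Denote by $\cE_B$ the rank two bundle whose smooth sections are the functions satisfying \eqref{eq:periodic}, and whose local holomorphic sections are the solutions of $D_B u = 0$. Its determinant is trivial. Let $L_k$ be the degree $0$ line bundle defined by $D_0 + k$ on periodic scalar functions; it is trivial exactly when $k \in \Lambda^\ast$. Then $\ker(D_B + k) = H^0(\cE_B \otimes L_k)$. Put
$$m(B) = \min_k h^0(\cE_B \otimes L_k),$$
so that $m_U(\alpha) = m(\alpha V_U)$.
\end{sit}

The three operators
$$(\Omega u)(z) = u(\omega z), \qquad (\Pi u)(z) = J u(-z), \qquad (\Theta u)(z) = \sigma \overline{u(-\bar z)}$$
preserve \eqref{eq:periodic} and generate a finite group. By \eqref{eq:weights},
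\begin{equation}
\label{eq:intertwine}
D_B \Omega = \bar\omega\, \Omega D_B, \qquad D_B \Pi = -\Pi D_B, \qquad D_{\iota B} \Theta = \Theta D_B.
\end{equation}
Thus $\Omega$ and $\Pi$ act on $\cE_B$, while $\Theta$ carries local holomorphic sections of $\cE_B$ to those of $\cE_{\iota B}$. All three preserve orders of vanishing, hence degrees of subbundles.

\begin{lemma}
\label{lem:dichotomy}
In Situation \ref{sit:bundle}, exactly one of the following holds.
\begin{enumerate}
\item $m(B) = 0$, and $\ker(D_B + k) = 0$ for all $k \notin \cK$.
\item $m(B) > 0$, and $\cE_B = N \oplus N'$, where $N$ has degree $m(B)$ and is the only line subbundle of positive degree.
\end{enumerate}
In the second case $N'$ can be chosen so that both summands are preserved by $\Omega$ and $\Pi$, and also by $\Theta$ if $\iota B = B$.
\end{lemma}

\begin{proof}
Suppose that $N \subset \cE_B$ is a line subbundle of positive degree. The quotient is $N^{-1}$, which receives no nonzero map from a line bundle of positive degree. So $N$ is unique, and the symmetries preserve it. Since $H^1(N^2) = 0$, the holomorphic complements to $N$ form a nonempty affine space. The finite group of symmetries acts on it by real-affine maps, so it fixes some $N'$. By Riemann--Roch, $h^0(\cE_B \otimes L_k) = \deg N$ for all $k$.

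Now suppose there is no such $N$. Consider $D_B$ on functions with
$$\rho(\gamma) u(z+\gamma) = \chi(\gamma)^{\pm 1} u(z), \qquad u(\omega z) = u(z).$$
Its target consists of functions with the same translation rule and $u(\omega z) = \omega u(z)$. The source contains a line of constant functions, and the target contains none. By Fourier series, $D_0$ has index $1$ between these spaces, hence so does $D_B$. Multiplying a kernel element by $e^{\mp iK \re z}$ gives a nonzero section of $\cE_B \otimes L_{\pm K}$. This section has no zeros, since otherwise it would generate a subbundle of positive degree. So $L_K$ and $L_{-K}$ are subbundles of $\cE_B$. They are not isomorphic, so by degrees $\cE_B = L_K \oplus L_{-K}$. This gives (1).
\end{proof}

\begin{lemma}
\label{lem:imaginary}
For $U \in \cU$ we have $m_U(\alpha) = m_U(-\alpha) = m_U(\bar\alpha)$. No point of $i\RR$ is magic.
\end{lemma}

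\begin{proof}
The first statement follows from $\sigma V_U \sigma = -V_U$, $\iota(\alpha V_U) = \bar\alpha V_U$ and \eqref{eq:intertwine}. If $\bar\alpha = -\alpha$, the same identities show that the operator $(\Pi \sigma \Theta u)(z) = J \overline{u(\bar z)}$ preserves holomorphic sections of $\cE_{\alpha V_U}$. If $\alpha$ were magic, this operator would preserve $N$. On the fiber at $0$ it is $v \mapsto J\bar v$, an antilinear map with square $-1$, and such a map preserves no complex line.
\end{proof}

\section{Deformations of an unstable bundle}
\label{sec:deformations}

\subsection{First-order deformations}

Pair $\cX_{-j}$ with $\cX_j$ by $(\phi, X) = \int_{\CC/\Lambda} \tr(\phi X)$. The conjugate transpose maps $\cX_j$ to $\cX_{-j}$. Hence this pairing is nondegenerate, and so is its restriction to off-diagonal matrices.

\begin{lemma}
\label{lem:index}
The maps $D_0: \cX_{-1} \to \cX_0$ and $D_0: \cX_0 \to \cX_1$ are bijective. For every $B \in \cX_1$, the map $P_B: \cX_0 \to \cX_1$ has index $0$, and the pairing identifies $M_B^\vee$ with $T_B$.
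\end{lemma}

\begin{proof}
On $\CC/3\Lambda$, the operator $D_0$ is bijective on smooth functions of mean zero, and its inverse respects the symmetries. The mean of an element of $\cX_j$ is a constant element of $\cX_j$. A constant element commutes with every $\rho(\gamma)$, so it is a multiple of $\sigma$, which lies in $\cX_3$. Therefore all elements of $\cX_{-1}, \cX_0, \cX_1$ have mean zero, which proves the first claim.

On Sobolev completions $P_B$ is a compact perturbation of $D_0$, so it has index $0$. The last claim follows from elliptic regularity and the identity $(\phi, P_B X) = -(P_B \phi, X)$.
\end{proof}

\begin{sit}
\label{sit:unstable}
In Situation \ref{sit:bundle}, assume that $m = m(B) > 0$, and fix an invariant splitting $\cE_B = N \oplus N'$ as in Lemma \ref{lem:dichotomy}. Let $h \in \cX_0$ be the endomorphism equal to $1$ on $N$ and $-1$ on $N'$. The bundle of traceless endomorphisms of $\cE_B$, with holomorphic structure $P_B$, is
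\begin{equation}
\label{eq:ad}
\Hom(N', N) \oplus \cO h \oplus \Hom(N, N').
\end{equation}
The summands have degrees $2m$, $0$ and $-2m$.
\end{sit}

\begin{prop}
\label{prop:dimension}
In Situation \ref{sit:unstable}, $m$ is not divisible by $3$, every element of $T_B$ is a section of $\Hom(N',N)$, and $\dim T_B = \dim M_B = \lceil m/3 \rceil$.
\end{prop}

\begin{proof}
The holomorphic sections of \eqref{eq:ad} form the space $H \oplus \CC h$, where $H = H^0(\Hom(N',N))$. The splitting is invariant, so $H$ is the direct sum of the six spaces $H_j = H \cap \cX_j$. Thus $T_B = H_{-1}$, and the kernel of $P_B$ on $\cX_0$ is $H_0 \oplus \CC h$. By Lemma \ref{lem:index},
\begin{equation}
\label{eq:balance}
\dim H_{-1} = \dim H_0 + 1.
\end{equation}

Let $I$ be the set of vanishing orders at $0$ of nonzero elements of $H$. By Riemann--Roch, $I = \{0, 1, \dots, 2m-2\} \cup \{\ell_\ast\}$, where $\ell_\ast$ is $2m-1$ or $2m$.

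Suppose that $\phi \in H_j$ vanishes to order $\ell$, so that $\phi = z^\ell \psi$ with $\psi$ smooth and $\psi(0) \neq 0$. The fibers of $N$ and $N'$ at $0$ are the eigenlines of $J$, whose eigenvalues are $\pm i$. Hence $J \psi(0) J^{-1} = -\psi(0)$. Now \eqref{eq:weights} gives $\omega^\ell = \omega^j$ and $(-1)^\ell = (-1)^{j+1}$; that is, $\ell \equiv j+3 \pmod 6$. So $\dim H_j$ is at most the number of $\ell \in I$ in this residue class. Both quantities sum to $2m$ over all $j$, so they are equal.

Equation \eqref{eq:balance} therefore says that $I$ has one more element of residue $2$ than of residue $3$ modulo $6$. The set $\{0, \dots, 2m-1\}$ has equally many of each. So $\ell_\ast = 2m$, and either $2m \equiv 2$ or $2m-1 \equiv 3 \pmod 6$. In both cases $3 \nmid m$. The even elements of $I$ are $0, 2, \dots, 2m$, and $\lceil m/3 \rceil$ of them have residue $2$.
\end{proof}

\begin{eg}
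Let $m=1$, and let $u = (u_1,u_2)$ span $\ker D_B$. The unique zero of $u$ is fixed by $z \mapsto \omega z$ and $z \mapsto -z$, so it is the origin. The proof above then shows that $T_B$ is spanned by the endomorphism $v \mapsto \det(u,v) u$, whose off-diagonal entries are $u_1^2$ and $-u_2^2$. For simple magic angles, Theorem \ref{thm:petri} thus asserts a linear independence of squared zero modes.
\end{eg}

\subsection{A local model}

By Proposition \ref{prop:dimension}, the first two summands of \eqref{eq:ad} pair to zero with $T_B$. We may therefore choose a subspace $\cS \subset \cX_1$, consisting of sections of $\Hom(N,N')$, that maps isomorphically onto $M_B$. If $\iota B = B$, we choose $\cS$ to be $\iota$-invariant, by lifting a basis of $\iota$-fixed classes to $\iota$-fixed sections. We identify $\cS$ with $M_B$.

\begin{lemma}
\label{lem:drop}
In Situation \ref{sit:unstable}, let $Y \in \cS$ be nonzero. Then $m(B+Y) < m$. If $m \leq 2$, then $m(B+Y) = 0$.
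\end{lemma}

\begin{proof}
Since $Y$ maps $N$ to $N'$ and annihilates $N'$, there is an exact sequence
$$0 \to N' \to \cE_{B+Y} \to N \to 0,$$
compatible with $\Omega$ and $\Pi$. A holomorphic splitting would have the form $v \mapsto v - Xv$, where $X$ is a smooth section of $\Hom(N,N')$ with $P_B X = Y$. Then $Y$ would pair to zero with $T_B$, which is false. So the sequence does not split.

A line subbundle $N'' \subset \cE_{B+Y}$ of positive degree is not contained in $N'$, so the induced map $f: N'' \to N$ is nonzero. It is not an isomorphism, so $\deg N'' < m$.

It remains to exclude the case $m = 2$, $\deg N'' = 1$. Here $f$ has exactly one zero, which is simple. Since $f$ commutes with $\Omega$ and $\Pi$, this zero is the origin. But $\Omega$ acts trivially on the fibers at the origin, so the order of $f$ there is divisible by $3$, a contradiction.
\end{proof}

The next statement is the usual Kuranishi construction in our setting.

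\begin{prop}
\label{prop:slice}
In Situation \ref{sit:unstable}, there is a holomorphic map $\kappa$ from a neighborhood of $B$ in the $H^2$ completion of $\cX_1$ to $M_B$, with the following properties.
\begin{enumerate}
\item The differential of $\kappa$ at $B$ is the quotient map.
\item For smooth $B'$ in this neighborhood, $m(B') = m$ if and only if $\kappa(B') = 0$.
\item If $\iota B = B$, then $\kappa$ commutes with $\iota$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cX'$ be the $L^2$-orthogonal complement of $\ker P_B$ in the $H^3$ completion of $\cX_0$. For $(X,Y) \in \cX' \times \cS$, put
$$\Phi(X,Y) = e^{-X}(B+Y)e^X + e^{-X} D_0(e^X).$$
This is a holomorphic map to the $H^2$ completion of $\cX_1$. Its differential at the origin is the isomorphism $(X,Y) \mapsto P_B X + Y$. Let $\kappa$ be the second component of the local inverse of $\Phi$. Then (1) is immediate, and (3) holds because all choices are $\iota$-invariant. Since $D_{\Phi(X,Y)} = e^{-X} D_{B+Y} e^X$, we have $m(B') = m(B + \kappa(B'))$. So (2) follows from Lemma \ref{lem:drop}.
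\end{proof}

\begin{lemma}
\label{lem:semisimple}
Let $\alpha$ be a magic angle of $U$ with $m_U(\alpha) \leq 2$. If the class of $V_U$ in $M_\alpha$ is nonzero, then $\alpha$ is semisimple.
\end{lemma}

\begin{proof}
Let $B = \alpha V_U$ and $k \notin \cK$. We have $D_B + k = (D_0 + k)\big(1 + \alpha (D_0+k)^{-1} V_U\big)$. If the eigenvalue $-1/\alpha$ is not semisimple, then there is a nonzero $u \in \ker(D_B + k)$ such that $(D_0+k)u = -\alpha V_U u$ lies in the range of $D_B + k$.

Write $V_U = Y + P_B X$ with $Y \in \cS$ nonzero. Since $(P_B X) u = (D_B + k)(Xu)$, the function $Yu$ also lies in the range. Now $u$ is a section of $N$, because $N' \otimes L_k$ has negative degree, and $Yu$ is a section of $N'$. As $D_B + k$ respects the splitting, $Yu = -(D_B+k)v$ for a section $v$ of $N'$. Then $u+v$ is a nonzero element of $\ker(D_{B+Y} + k)$. This contradicts Lemmas \ref{lem:drop} and \ref{lem:dichotomy}(1).
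\end{proof}

\section{Proof of the versality theorem}
\label{sec:proofs}

The coupling enters $P_{\alpha V_U}$ linearly, and by Lemma \ref{lem:index} the operator at $\alpha = 0$ is invertible on $\cX_{-1}$. Consequently all of the spaces $T_\alpha$ are eigenspaces of a single operator.

\begin{proof}[Proof of Theorem \ref{thm:petri}]
Let $E$ be the endomorphism $\phi \mapsto D_0^{-1}[V_U, \phi]$ of $\cX_{-1}$. For $\beta \neq 0$, we have $T_\beta = \ker(E + \beta^{-1})$. Note that $0 \notin A$, since $A$ is disjoint from $-A$.

Suppose that $(\phi_\alpha) \in \ker \mu_A$. For $\alpha \in A$, put
$$\psi_\alpha = \alpha \phi_\alpha, \qquad \psi_{-\alpha} = -\sigma \psi_\alpha \sigma.$$
Conjugation by $\sigma$ preserves $\cX_{-1}$ and negates $V_U$, so $\psi_{-\alpha} \in T_{-\alpha}$. Moreover $\psi_\alpha + \psi_{-\alpha} = 2\alpha\phi_\alpha^\off$. Hence the sum of the $\psi_\beta$ over $\beta \in A \cup -A$ is zero. Its terms lie in eigenspaces of $E$ for distinct eigenvalues, so they all vanish.
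\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:versality}]
Let $A$ be the set of all $\alpha_j$ and $\bar\alpha_j$. The $\alpha_j$ are inequivalent, and by Lemma \ref{lem:imaginary} none lies in $i\RR$. So $A$ is disjoint from $-A$. We first show that the complex-linear map
$$\delta:\ \cT_\CC \to \bigoplus_{\beta \in A} M_\beta, \qquad W \mapsto ([\beta V_W])_\beta$$
is surjective. By Lemma \ref{lem:index}, a functional annihilating its image is a tuple $\phi = (\phi_\beta)$ with $\phi_\beta \in T_\beta$, such that $(\mu_A(\phi), V_W) = 0$ for all $W \in \cT_\CC$. These $V_W$ are dense in the off-diagonal part of $\cX_1$. Therefore $\mu_A(\phi) = 0$, and $\phi = 0$ by Theorem \ref{thm:petri}.

The involution $\iota$ induces antilinear isomorphisms $M_\beta \to M_{\bar\beta}$. Given classes $y_{\alpha_j} \in M^\circ_{\alpha_j}$, extend them to a tuple $y = (y_\beta)_{\beta \in A}$ with $y_{\bar\beta} = \iota y_\beta$. Choose $W \in \cT_\CC$ with $\delta(W) = y$, and define $W'$ by $V_{W'} = \iota V_W$. Then $\delta(W') = y$ as well. So $\frac12(W + W')$ is an element of $\cT$ with the required image.
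\end{proof}

\section{Potentials supported on annuli}
\label{sec:annuli}

Versality says nothing about whether a multiplicity locus is empty. In this section we produce a point of it. A potential supported on thin concentric annuli acts as a transition function, and we will see that the values of this function at finitely many couplings can be chosen independently.

\begin{sit}
\label{sit:annulus}
Let $G$ be the group of isometries of $\CC$ generated by the translations in $\Lambda$ and the maps $z \mapsto \omega z$, $z \mapsto -z$, $z \mapsto -\bar z$. It contains $\Lambda$ with index $12$. Choose $z_0$ with trivial stabilizer, put $\zeta = z - z_0$, and choose a disc $\Delta = \{ |\zeta| \leq 2a \}$ whose images under $G$ are pairwise disjoint. Let $\cR$ be the ring of germs of holomorphic functions along the annulus $a \leq |\zeta| \leq 2a$. Let $e_+ = \left(\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\right)$ and $e_- = \left(\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\right)$. An \emph{elementary matrix} is one of the form $\exp(f e_\pm)$ with $f \in \cR$.
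\end{sit}

\subsection{Prescribing transition functions}

\begin{lemma}
\label{lem:generation}
Let $\beta_1, \dots, \beta_r$ be nonzero complex numbers with distinct squares, and let $g_1, \dots, g_r \in \SL_2(\cR)$ be products of elementary matrices. There exist $f_1, \dots, f_p \in \cR$ and $x_1, \dots, x_p \in \{e_+, e_-\}$ such that
$$g_l = \exp(\beta_l f_p x_p) \cdots \exp(\beta_l f_1 x_1) \quad \mbox{for } l = 1, \dots, r.$$
\end{lemma}

\begin{proof}
Let $X_\pm = (\beta_l e_\pm)_l \in \fg(\CC)^r$. Let $\Gamma \subseteq \SL_2(\cR)^r$ be the group generated by all $\exp(f X_\pm)$ with $f \in \cR$, and let $\Gamma_0$ be the subgroup generated by those with $f$ constant. We must show that $(g_l)_l \in \Gamma$.

Bracketing $X_\pm$ repeatedly with $[X_+, X_-] = (\beta_l^2 \sigma)_l$ gives nonzero multiples of $(\beta_l^{2q+1} e_\pm)_l$ for all $q \geq 0$. By the Vandermonde determinant, $X_+$ and $X_-$ generate the Lie algebra $\fg(\CC)^r$. The span of $\Ad(\Gamma_0)\{X_+, X_-\}$ is stable under $\ad X_\pm$, so it is all of $\fg(\CC)^r$. Choose a basis $Y_1, \dots, Y_{3r}$ from this spanning set. Each $\exp(f Y_i)$ is conjugate under $\Gamma_0$ to a generator of $\Gamma$, so it lies in $\Gamma$.

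The map $t \mapsto \exp(t_1 Y_1) \cdots \exp(t_{3r} Y_{3r})$ has a holomorphic inverse near the identity of $\SL_2(\CC)^r$. Applying this inverse pointwise on the annulus shows that $\Gamma$ contains every element of $\SL_2(\cR)^r$ that is uniformly close enough to the identity. An elementary matrix $\exp(f e_\pm)$, placed in one factor, is the $q$th power of $\exp(f e_\pm / q)$, which is such an element for large $q$. So it lies in $\Gamma$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:transition}
With $\beta_l$ and $g_l$ as in Lemma \ref{lem:generation}, there is a potential $U$, supported in the interior of $G\Delta$, with the following property. For each $l$ there is a smooth map $\Psi_l: \Delta \to \SL_2(\CC)$ such that $D_{\beta_l V_U} \Psi_l = 0$, and $\Psi_l = g_l$ near $\partial\Delta$.
\end{lemma}

\begin{proof}
Take $f_i$ and $x_i$ from Lemma \ref{lem:generation}, and choose radii $a < a_0 < a_1 < \dots < a_p < 2a$. Let $\eta_i$ be a smooth function equal to $0$ for $|\zeta| \leq a_{i-1}$ and to $1$ for $|\zeta| \geq a_i$. On $\Delta$, define
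$$\Psi_l = \exp(\beta_l \eta_p f_p x_p) \cdots \exp(\beta_l \eta_1 f_1 x_1), \qquad V = -\sum_{i=1}^p (D_0 \eta_i) f_i x_i,$$
with $\Psi_l = 1$ and $V = 0$ for $|\zeta| \leq a$. Where $a_{i-1} \leq |\zeta| \leq a_i$, the factors of index greater than $i$ are the identity and those of smaller index are holomorphic. Hence $(D_0 + \beta_l V)\Psi_l = 0$ on $\Delta$, and $\Psi_l = g_l$ for $|\zeta| \geq a_p$.

The rules \eqref{eq:weights} for $j=1$, together with $\iota X = X$, express invariance under a real-linear action of $G$ on matrix functions. This action preserves off-diagonal matrices. Extend $V$ by zero and sum its images under $G$. These have disjoint supports, so the sum agrees with $V$ on $\Delta$. It is an off-diagonal element of $\cX_1$ fixed by $\iota$, so it equals $V_U$ for a potential $U$.
\end{proof}

\subsection{Prescribing multiplicities}

We start from a symmetric subbundle of $\cE_0$, the bundle with $B = 0$, and raise its degree.

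\begin{lemma}
\label{lem:negative}
For each positive integer $\nu$ prime to $3$, the bundle $\cE_0$ has a line subbundle $N_\nu$ of degree $-\nu$ preserved by $\Omega$, $\Pi$ and $\Theta$. Over $\Delta$ it is spanned by a column vector $(w,1)$ with $w$ holomorphic.
\end{lemma}

\begin{proof}
Let $z_S = i/\sqrt3$; this point is fixed by $z \mapsto -\bar z$, and by $z \mapsto \omega z$ modulo $\Lambda$. Let $\sigma_\Lambda$ be the Weierstrass sigma function of $\Lambda$, and put
$$s(z) = -e^{-iKz}\, \frac{\sigma_\Lambda(z - z_S)}{\sigma_\Lambda(z + z_S)}.$$
The quasi-period attached to $\gamma \in \Lambda$ is $2\pi\bar\gamma/\sqrt3$. Hence
$$s(z+\gamma) = e^{-iK(\gamma + \bar\gamma)} s(z) = \chi(\gamma) s(z).$$
Also $s(0) = 1$ and $s(-z) = 1/s(z)$. The functions $s(\omega z)$ and $\overline{s(-\bar z)}$ have the same multipliers, divisor and value at $0$ as $s$, so both equal $s$.

Choose the sign so that $\pm\nu \equiv 1 \pmod 3$, and let $w = i s^{\pm\nu}$. Then
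\begin{gather*}
w(z+\gamma) = \chi(\gamma)^{-2} w(z), \qquad w(\omega z) = w(z), \\
w(-z) = -1/w(z), \qquad \overline{w(-\bar z)} = -w(z).
\end{gather*}
The first identity says that $u_1/u_2 = w$ defines a line subbundle $N_\nu$ of $\cE_0$. The other three say that it is preserved by $\Omega$, $\Pi$ and $\Theta$. The second coordinate maps $N_\nu$ to a line bundle of degree $0$, and this map vanishes along the polar divisor of $w$, which has degree $\nu$. Finally, the poles of $w$ have nontrivial stabilizers in $G$, so they lie outside $\Delta$.
\end{proof}

\begin{prop}
\label{prop:existence}
Let $\alpha_1, \dots, \alpha_n \in \CC \setminus i\RR$ be pairwise inequivalent, and let $m_1, \dots, m_n$ be positive integers prime to $3$. Then $Z(\alpha_\bullet, m_\bullet)$ is nonempty.
\end{prop}

\begin{proof}
Choose an integer $b$ with $12b > m_j$ for all $j$, and put $\nu_j = 12b - m_j$. Let $(w_j, 1)$ span $N_{\nu_j}$ over $\Delta$, and define
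$$g_j = \begin{pmatrix} \zeta^{-b} w_j & -\zeta^b \\ \zeta^{-b} & 0 \end{pmatrix}
= \exp\big((w_j - \zeta^b) e_+\big) \exp(\zeta^{-b} e_-) \exp(-\zeta^b e_+).$$
The distinct numbers among the $\alpha_j$ and $\bar\alpha_j$ are nonzero and have distinct squares. Apply Lemma \ref{lem:transition} to them, assigning $g_j$ to both $\alpha_j$ and $\bar\alpha_j$. Let $U$ be the resulting potential, fix $j$, and put $B = \alpha_j V_U$.

Away from the support of $U$, the bundles $\cE_B$ and $\cE_0$ coincide, so there $N_{\nu_j}$ is a subbundle of $\cE_B$. Over $\Delta$, the first column of the solution $\Psi$ attached to $\alpha_j$ is a nowhere vanishing holomorphic section of $\cE_B$. Near $\partial\Delta$ it equals $\zeta^{-b}(w_j,1)$, which generates $N_{\nu_j}(b z_0)$ over $\Delta$. So the subbundle extends across $\Delta$, and the extension is isomorphic to the twist of $N_{\nu_j}$ by $b z_0$.

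The set $G\Delta$ consists of twelve discs in $\CC/\Lambda$. The operators $\Omega$ and $\Pi$ transport this description to six of them. The same description holds over these six discs for $\iota B = \bar\alpha_j V_U$, and $\Theta$ transports it to the other six discs for $B$. Altogether $\cE_B$ has a line subbundle of degree $-\nu_j + 12b = m_j > 0$. By Lemma \ref{lem:dichotomy}, $m_U(\alpha_j) = m_j$.
\end{proof}

\section{Multiplicity loci}
\label{sec:loci}

\subsection{Geometry of multiplicity loci}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
The conditions for nonemptiness are necessary by Lemma \ref{lem:imaginary} and Proposition \ref{prop:dimension}, and sufficient by Proposition \ref{prop:existence}.

Let $U_0 \in Z = Z(\alpha_\bullet, m_\bullet)$, and let $\kappa_j$ be the map of Proposition \ref{prop:slice} at $\alpha_j V_{U_0}$. For $U$ near $U_0$ in the $H^2$ completion of $\cU$, put
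$$F(U) = \big( \kappa_1(\alpha_1 V_U), \dots, \kappa_n(\alpha_n V_U) \big).$$
By that proposition, $F$ is a real-analytic map to $\bigoplus M^\circ_{\alpha_j}$, its smooth zeros are the points of $Z$, and its differential at $U_0$ is $(\delta_{\alpha_1}, \dots, \delta_{\alpha_n})$. Theorem \ref{thm:versality} shows that $F$ is a submersion near $U_0$. By Proposition \ref{prop:dimension}, its target has real dimension $\sum e(\alpha_j) \lceil m_j/3 \rceil$.

For the last claim, choose a subspace $\cW \subset \cT$ on which the differential is bijective, and trigonometric polynomials $U^{(i)} \to U_0$ in $\cU$. By the implicit function theorem, for large $i$ there are $W^{(i)} \in \cW$, tending to $0$, with $F(U^{(i)} + W^{(i)}) = 0$.
\end{proof}

\subsection{Generic multiplicities}

It remains to let the coupling vary and apply Sard's theorem.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
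We treat both parts together, taking $d = 0$ for part (1). Write $U^t = U + \sum t_i U_i$. By Lemma \ref{lem:imaginary}, every magic angle is equivalent to one on the positive real axis or in the open first quadrant. Let $Q$ be one of these two sets, and let $e$ be its real dimension. Fix $m \geq 1$, and consider
$$Z_{Q,m} = \{ (\alpha, t, U) \in Q \times \RR^d \times \cF:\ m_{U^t}(\alpha) = m \}.$$
We abbreviate $(\alpha,t)$ by $x$.

Take a point $(\alpha_0, t_0, U_0)$ of $Z_{Q,m}$, let $\kappa$ be the map of Proposition \ref{prop:slice} there, and put $F(x,U) = \kappa(\alpha V_{U^t})$. This takes values in a real vector space $M^\circ_{\alpha_0}$ of dimension $e \lceil m/3 \rceil$. By Theorem \ref{thm:versality} there is a finite-dimensional subspace $\cW \subset \cT$ on which $\partial_U F$ is surjective at the chosen point. Choose an open neighborhood $O$ of the point on which this remains true, and in which $Z_{Q,m}$ is the zero set of $F$. Choose a smaller neighborhood $C \times C' \subset O$, with $C \subset Q \times \RR^d$ compact and $C' \subset \cF$ closed, and let
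$$Y = \{ U \in C':\ F(x,U) = 0 \mbox{ and } \partial_x F(x,U) \mbox{ is not onto, for some } x \in C \}.$$

We claim that $Y$ is thin. It is closed because $C$ is compact. For any $U' \in \cF$, the set
$$\{ (x,W) \in Q \times \RR^d \times \cW:\ (x, U'+W) \in O,\ F(x, U'+W) = 0 \}$$
is a finite-dimensional smooth manifold. Its projection to $\cW$ is a submersion at exactly those points where $\partial_x F$ is onto. So every $W \in \cW$ with $U' + W \in Y$ is a critical value, and the claim follows from Sard's theorem.

Since $\cF$ is separable and metrizable, countably many of the neighborhoods $C \times C'$ cover $Z_{Q,m}$. The union of the corresponding sets $Y$, over both choices of $Q$ and all $m$, is negligible. Let $U$ lie outside it. Then at every point $(x,U) \in Z_{Q,m}$, the derivative $\partial_x F$ is onto for one of our maps $F$. Comparing dimensions gives
$$e \lceil m/3 \rceil \leq e + d.$$
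Since $3 \nmid m$, this implies $m \leq 3 \lfloor d/e \rfloor + 2$. This proves part (2), and the bound in part (1).

Finally, let $d = 0$, and let $\alpha \in Q$ be a magic angle of $U$. Put $B = \alpha V_U$. The surjectivity of $\partial_x F$ implies $d\kappa_B(V_U) \neq 0$. Suppose that $V_U = P_B X$ for some $X \in \cX_0$. Then $V_U$ is the tangent vector at $\tau = 0$ to the curve
$$\tau \mapsto e^{-\tau X} B e^{\tau X} + e^{-\tau X} D_0(e^{\tau X}).$$
The multiplicity is constant on this curve, so $\kappa$ vanishes on it and $d\kappa_B(V_U) = 0$, a contradiction. Hence the class of $V_U$ in $M_\alpha$ is nonzero. Applying $\iota$ and conjugation by $\sigma$ gives the same conclusion at all equivalent angles, and Lemma \ref{lem:semisimple} shows that they are semisimple.
\end{proof}

\begin{rem}
\label{rem:double}
Let $\alpha$ be a magic angle of $U_0$ of multiplicity $2$, as provided by Proposition \ref{prop:existence}. The map $\kappa$ at $\alpha V_{U_0}$ is then scalar-valued. Magic angles are discrete, so the holomorphic function $\beta \mapsto \kappa(\beta V_{U_0})$ has an isolated zero at $\alpha$. By Rouch\'e's theorem, every potential near $U_0$ has a magic angle of multiplicity $2$. Thus the bound in Theorem \ref{thm:generic}(1) is optimal.
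\end{rem}

\end{document}
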